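\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Hy}{{\mathbb H}^{3}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\Cc}{{\cal C}}

\begin{document}
\title{Compressing totally geodesic surfaces with one commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short proof of Leininger's theorem that closed totally geodesic surfaces in the figure eight knot complement compress in infinitely many Dehn fillings. The proof needs no hypothesis on the filling slope.
\end{abstract}

\section{Introduction}

Let $M$ be a compact, orientable, irreducible $3$-manifold bounded by a torus, and write $M(\alpha)$ for its Dehn filling along a slope $\alpha$.
A closed, orientable, immersed surface $F$ in $M$ {\em compresses} in $M(\alpha)$ if $\pi_1(F)\to\pi_1(M(\alpha))$ has non-trivial kernel.
For embedded surfaces this is rare.
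If $F$ is embedded and incompressible, and no incompressible annulus joins it to $\partial M$, then two slopes for which $F$ compresses have distance at most $2$ by \cite{CGLS}, and in fact at most $1$ by \cite{Wu}.

Immersed surfaces behave differently.
Let $M_8$ be the figure eight knot complement and $\Gamma_8$ its fundamental group.
A given closed totally geodesic surface in $M_8$ compresses in only finitely many fillings \cite{Ba}.
However, Leininger \cite[Theorem 5.1.1]{L} proved that if $4\mid p$, $3\nmid p$ and $\gcd(p,q)=1$, then infinitely many non-commensurable such surfaces compress in $M_8(\frac pq)$.
Jaipong \cite{J} used his construction to find arbitrarily large special sets of slopes for which the same surfaces compress.

We obtain these results from the following theorem.

\medskip\noindent
{\bf Theorem 4.1.1 } {\em Every non-trivial normal subgroup of $\Gamma_8$ contains an element $g\neq1$ that lies in infinitely many pairwise non-commensurable co-compact Fuchsian subgroups of $\Gamma_8$.}

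\medskip
Taking the kernel of a filling gives Leininger's theorem, without its congruence conditions.

\medskip\noindent
{\bf Corollary 4.1.2 } {\em For every slope $\frac pq$, infinitely many pairwise non-commensurable, closed, orientable, immersed, totally geodesic surfaces in $M_8$ compress in $M_8(\frac pq)$.}

\medskip
The overall plan is Leininger's: find an element of the kernel that preserves a circle of discriminant $2$ (mod $3$).
He builds a new element for each circle, starting from a matrix whose membership in $\Gamma_8$ rests on the theorem that $\Gamma_8$ contains the principal congruence subgroup of level $4$.
He then uses quaternion algebras to see that the surfaces are closed, and an invariant of circles to tell them apart.
Here $g$ is a single commutator with real trace, so it preserves {\em every} circle through its fixed points, and we only have to choose among them.
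One elementary lemma shows both that the surfaces are closed and that they fall into infinitely many classes.
The only facts used about $\Gamma_8$ are that it is torsion free, has one cusp, and has finite index in $PSL_2(\Oo_3)$.

The paper is organized as follows.
Section 2 recalls some hyperbolic geometry, and Section 3 contains the lemma.
Section 4.1 proves the two statements above.
Section 4.2, which is not needed for them, treats arbitrary finite sets of slopes and the other Bianchi groups.

\section{Hyperbolic geometry}

In this section we fix notation and recall standard facts; see \cite{MR} or \cite{Ra}.

The group $PSL_2({\mathbb C})$ acts on $\Hy=\{(z,t)\mid z\in{\mathbb C},\ t>0\}$ and on its boundary $\widehat{\mathbb C}$.
A circle $\Cc\subset\widehat{\mathbb C}$ bounds a hyperbolic plane $P_\Cc$, which is a Euclidean hemisphere when $\infty\notin\Cc$.
For a discrete group $\Gamma$, let $Stab_\Gamma(\Cc)$ be the Fuchsian group of elements of $\Gamma$ that preserve both discs bounded by $\Cc$.
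It is {\em co-compact} if $P_\Cc/Stab_\Gamma(\Cc)$ is compact.
If in addition $\Gamma$ is torsion free, this quotient is a closed, orientable, immersed, totally geodesic surface in $\Hy/\Gamma$ with fundamental group $Stab_\Gamma(\Cc)$.

As in \cite{L}, two subgroups of $\Gamma$ are {\em commensurable} if one shares a finite index subgroup with a $\Gamma$-conjugate of the other.
Two surfaces are commensurable if their groups are.
Every finite index subgroup of a co-compact group $Stab_\Gamma(\Cc)$ has limit set $\Cc$.
So if two such groups are commensurable, their circles lie in the same $\Gamma$-orbit.

Finally, an element with real trace of absolute value greater than $2$ is conjugate to $z\mapsto\lambda z$ with $\lambda>1$.
It therefore preserves every circle through its two fixed points, and both discs bounded by that circle.

\section{Arithmetic groups}

\subsection{Figure eight knot group}

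Let $\Oo_d$ be the ring of integers of ${\mathbb Q}(\sqrt{-d})$.
Riley \cite{Ri} showed that $M_8=\Hy/\Gamma_8$, where $\Gamma_8$ is a torsion free subgroup of finite index in $PSL_2(\Oo_3)$.
Since the index is finite, every element of $PSL_2(\Oo_3)$ has a positive power in $\Gamma_8$.
Applied to $z\mapsto z+1$ and $z\mapsto z/(z+1)$, this shows that $\infty$ is a parabolic fixed point and that its $\Gamma_8$-orbit is infinite.

The manifold $M_8$ has finite volume and one cusp, so removing the image of an open horoball at $\infty$ leaves a compact set.
In other words:
\begin{itemize}
\item[$(*)$] For each $R>0$ there is a compact set $K\subset\Hy$ such that every $\Gamma_8$-orbit in $\Hy$ meets either $K$ or the horoball $\{t>R\}$.
\end{itemize}

\subsection{Circles with co-compact stabilizer}

The next lemma is known, and is usually derived from quaternion algebras; see \cite{Ma}, \cite[Section 9.6]{MR} and \cite[Section 3.1]{JR}.
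We prove it directly.
The proof is the classical compactness argument for forms that do not represent zero (compare \cite{MT}), read in the upper half space.

\medskip\noindent
{\bf Lemma 3.2.1 } {\em Let $c,u\in\Oo_3$ with $c\ne0$, and let $D\equiv2$ (mod $3$) be a positive integer.
Let $\Cc$ be the circle $|cz-u|^2=D$, and put $P=P_\Cc$. Then
\begin{itemize}
\item[(i)] each compact subset of $\Hy$ meets only finitely many of the planes $\gamma P$, $\gamma\in\Gamma_8$;
\item[(ii)] $Stab_{\Gamma_8}(\Cc)$ is co-compact.
\end{itemize}}

\noindent
{\bf Proof: } First, $D\neq|v|^2$ for all $v\in{\mathbb Q}(\sqrt{-3})$.
Otherwise $X^2+3Y^2=DZ^2$ for some integers with $\gcd(X,Y,Z)=1$.
Reducing mod $3$ shows that $3$ divides $X$ and $Z$, and then $3$ divides $Y$, a contradiction.

Given $\gamma\in\Gamma_8$, put
$$A=\begin{pmatrix}c&-u\\0&1\end{pmatrix}\gamma^{-1}=\begin{pmatrix}r&s\\r'&s'\end{pmatrix},
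\qquad
A^{*}\begin{pmatrix}1&0\\0&-D\end{pmatrix}A=\begin{pmatrix}n&\overline B\\B&n'\end{pmatrix},$$
where $A^*$ is the conjugate transpose.
The circle $\gamma\Cc$ is given by $|rz+s|^2=D|r'z+s'|^2$, that is, by
$$n|z|^2+Bz+\overline{Bz}+n'=0 .$$
Here $B\in\Oo_3$, and the integer $n=|r|^2-D|r'|^2$ is non-zero by the first paragraph, since $(r,r')\neq(0,0)$.
Taking determinants gives $|B|^2-nn'=R^2$, where $R=|c|\sqrt D$ does not depend on $\gamma$.
The equation of $\gamma\Cc$ is thus $|nz+\overline B|=R$.
So $\gamma P$ is the hemisphere with center $-\overline B/n$ and radius $R/|n|\le R$.

If this hemisphere meets a given compact set, then its radius is bounded below and its center is bounded.
This leaves finitely many choices for $n$, and then for $B$, which proves (i).

No plane $\gamma P$ meets $\{t>R\}$.
By $(*)$, there is a compact set $K$ such that each $y\in P$ has a translate $\gamma y\in K$.
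By (i), the translates of $P$ meeting $K$ form a finite list $\gamma_1P,\dots,\gamma_lP$, and so $\gamma P=\gamma_iP$ for some $i$.
Then $\gamma_i^{-1}\gamma$ preserves $P$ and moves $y$ into the compact set $P\cap(\gamma_1^{-1}K\cup\dots\cup\gamma_l^{-1}K)$.
Hence the subgroup of $\Gamma_8$ preserving $P$ acts co-compactly on $P$.
It contains $Stab_{\Gamma_8}(\Cc)$ with index at most $2$, which proves (ii). $\Box$

\section{Compressions and normal subgroups}

\subsection{Compressions in $M_8(\alpha)$}

We can now prove the main theorem.

\medskip\noindent
{\bf Theorem 4.1.1 } {\em Every non-trivial normal subgroup of $\Gamma_8$ contains an element $g\neq1$ that lies in infinitely many pairwise non-commensurable co-compact Fuchsian subgroups of $\Gamma_8$.}

\medskip\noindent
{\bf Proof: } Call the subgroup $N$.
If $N$ fixed $\infty$, then by normality it would fix every point of the infinite orbit of $\infty$, and so be trivial.
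Thus $N$ contains an element
$$x=\begin{pmatrix}a&b\\c&T-a\end{pmatrix}\qquad\mbox{with } c\ne0 .$$
Since $\Gamma_8$ has finite index, it contains the translation $\tau(z)=z+2k\sqrt{-3}\,\overline c$ for some integer $k\geq1$.
Set
$$g=\tau x\tau^{-1}x^{-1}\in N,\qquad m=k|c|^2\in{\mathbb Z}^{+},\qquad e=2m\sqrt{-3}.$$
In the coordinate $w=cz-a$ we have $\tau(w)=w+e$ and $x(w)=-1/(w+T)$.
Hence $\tau^{-1}x^{-1}(w)=-1/w-T-e$, and
$$g(w)=e+\frac1{e+1/w}=\frac{(e^2+1)w+e}{ew+1}.$$
So $g$ has real trace $2+e^2=2-12m^2<-2$.
Its fixed points are the roots of $w^2-ew-1$, namely
$$w=m\sqrt{-3}\pm i\sqrt{3m^2-1}.$$
For each integer $j$, both fixed points lie on the circle
$$\Cc_j:\qquad |w-m\sqrt{-3}-3j|^2=9j^2+3m^2-1 .$$
By Section 2, $g\in Stab_{\Gamma_8}(\Cc_j)$.
Since $w=cz-a$ and the right-hand side is $2$ (mod $3$), Lemma 3.2.1 applies to $\Cc_j$.
Therefore $Stab_{\Gamma_8}(\Cc_j)$ is co-compact.

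The planes $P_{\Cc_j}$ are distinct, and they all contain the axis of $g$.
By Lemma 3.2.1(i), applied to one point of that axis, each $\Gamma_8$-orbit of planes contains only finitely many of them.
So the groups $Stab_{\Gamma_8}(\Cc_j)$ fall into infinitely many commensurability classes. $\Box$

\medskip\noindent
{\bf Corollary 4.1.2 } {\em For every slope $\frac pq$, infinitely many pairwise non-commensurable, closed, orientable, immersed, totally geodesic surfaces in $M_8$ compress in $M_8(\frac pq)$.}

\medskip\noindent
{\bf Proof: } The kernel of $\Gamma_8\to\pi_1(M_8(\frac pq))$ contains the parabolic element representing $\frac pq$, so it is a non-trivial normal subgroup.
Theorem 4.1.1 gives infinitely many pairwise non-commensurable surfaces whose groups contain a non-trivial element of this kernel. $\Box$

\medskip\noindent
{\bf Remark: } The element $g$ is the product of the parabolics $\tau$ and $x\tau^{-1}x^{-1}$.
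The trace formula for such a product is classical, and Le and Palmer \cite{LP} use it to study boundary slopes of cusped totally geodesic surfaces.
The idea of arranging for two parabolics to preserve a common plane is from \cite{L}.
There the parabolic is fixed by the slope, and a conjugating matrix must be found in $\Gamma_8$ to fit it.
We fix the conjugating matrix $x$ and choose the parabolic to fit, which requires only passing to a power.

\subsection{Related results}

The first extension strengthens the theorem of \cite{J} by allowing the slopes to be prescribed.

\medskip\noindent
{\bf Theorem 4.2.1 } {\em For any slopes $\alpha_1,\dots,\alpha_n$, there are infinitely many pairwise non-commensurable, closed, orientable, immersed, totally geodesic surfaces in $M_8$, each of which compresses in all of $M_8(\alpha_1),\dots,M_8(\alpha_n)$.}

\medskip\noindent
{\bf Proof: } Let $N_i$ be the kernel of the $i$th filling.
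It contains a parabolic $\sigma_i$ fixing $\infty$.
Suppose that $N=N_1\cap\dots\cap N_{i-1}$ is non-trivial.
As above, some $x\in N$ moves $\infty$.
Then $\sigma_i$ and $x\sigma_ix^{-1}$ have different fixed points, so $x\sigma_ix^{-1}\sigma_i^{-1}$ is a non-trivial element of $N\cap N_i$.
By induction $N_1\cap\dots\cap N_n$ is non-trivial, and Theorem 4.1.1 applies to it. $\Box$

\medskip
The second extension contains \cite[Theorem 5.2.1]{L}, which treats the normal closures of certain parabolics in $PSL_2(\Oo_d)$ for odd primes $d$.

\medskip\noindent
{\bf Theorem 4.2.2 } {\em Theorem 4.1.1 holds with $\Gamma_8$ replaced by any finite index subgroup $\Gamma$ of $PSL_2(\Oo_d)$, for any square-free $d\geq1$.}

\medskip\noindent
{\bf Proof: } By quadratic reciprocity and Dirichlet's theorem, there is an odd prime $\ell$ modulo which $-d$ is a non-residue.
We claim that Lemma 3.2.1 holds for $\Gamma$ and $\Oo_d$ when $D$ is a positive integer divisible by $\ell$ but not by $\ell^2$.
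Indeed, $X^2+dY^2=DZ^2$ forces $\ell$ to divide $X$ and $Y$, and then $Z$.
So $D\ne|v|^2$ for $v\in{\mathbb Q}(\sqrt{-d})$, and (i) follows as before.

For (ii), recall that $\Hy/\Gamma$ has finite volume and that its finitely many cusps are represented by points of ${\mathbb Q}(\sqrt{-d})\cup\{\infty\}$ \cite{MR}.
Write each such point as $E(\infty)$, where $E$ is a non-singular matrix over $\Oo_d$.
The calculation in the lemma, with $AE$ in place of $A$, shows that $E^{-1}\gamma P$ is a hemisphere of radius at most $R\,|\det E|$ for every $\gamma\in\Gamma$.
The translates of $P$ therefore miss a horoball at each cusp.
This supplies the compact set $K$, and (ii) follows as before.

Now repeat the proof of Theorem 4.1.1 with $\sqrt{-d}$ in place of $\sqrt{-3}$, choosing $k$ to be a multiple of $\ell$.
Then $\ell\mid m$, the trace of $g$ is $2-4dm^2<-2$, and the fixed points of $g$ are $w=m\sqrt{-d}\pm i\sqrt{dm^2-1}$.
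They lie on the circles
$$|w-m\sqrt{-d}-j|^2=j^2+dm^2-1,\qquad j\equiv1+\ell\pmod{\ell^2}.$$
The right-hand side is $2\ell$ (mod $\ell^2$), so the lemma applies to each of these circles.
The rest of the proof is unchanged. $\Box$

\end{document}
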